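\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cla}[Thm]{Claim}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dtext}[1]{\textbf{#1}}

\begin{document}

\title[Entropy barriers in local certification]{Entropy Barriers in Local Certification\\ and Local Computation with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a proof labeling scheme, the nodes of a network verify a global property by inspecting certificates within a fixed radius $r$. The Tradeoff Conjecture asserts that certificates of $p$ bits at radius $1$ can always be replaced by certificates of $O(\lceil p/r\rceil)$ bits at radius $r$.

We disprove the conjecture. For each $p$ we give a property of bounded-degree networks, the solvability of a sparse linear system modulo 2, whose optimal certificate length is \emph{exactly} $p$ at \emph{every} constant radius. The same construction gives, for each $B$ and with no complexity assumption, a locally checkable problem that cannot be solved in a constant number of rounds with $B$ bits of advice per node. It also shows that advice for 3-coloring cannot be made arbitrarily sparse. The hard instances come from random $k$-regular matrices. Their almost full rank forces a verifier to recover the solution locally, and their expansion puts a barrier in the way of any such recovery.
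\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
\label{sect:background}
Local certification \cite{GoSu16,KoKP10} lets the nodes of a network check a global property, although each node sees only its own surroundings. The price is a certificate stored at every node. This paper asks how much of that storage can be saved by letting the nodes look further.

A \dtext{network} is a connected simple graph with $n$ nodes. The nodes have distinct identifiers $1,2,\ldots,n$, and nodes and edges may carry inputs. The \dtext{$r$-ball} of a node is the rooted subgraph induced by the nodes within distance $r$, with all the data on it. A \dtext{verifier} of radius $r$ maps each $r$-ball, including its certificates, to ``accept'' or ``reject''. It may depend on $n$ and has unlimited computing power. An assignment of certificates is \dtext{accepted} if every node accepts. The verifier is a \dtext{scheme} for a property if the networks with an accepted assignment are exactly those with the property. The \dtext{cost} of the scheme is the length of its longest certificate.

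As an example, take a long oriented cycle in which node $v$ holds an unknown $x_v\in\GF(2)^p$, an input $b_v\in\GF(2)^p$, and the equation
\begin{equation}
\label{eq:cycle}
x_{v+1}=x_v+b_v.
\end{equation}
At radius $1$, solvability is certified by writing $x_v$ at $v$, at cost $p$. At radius $O(p)$, two bits per node suffice. Cut the cycle into arcs of between $p$ and $2p$ nodes, mark the first node of each arc, and spell out its value along the arc. Each node can then reconstruct the values near it and check its equation.

Savings of this kind have been found for many properties. The \dtext{Tradeoff Conjecture}, which originates with Feuilloley, Fraigniaud, Hirvonen, Paz, and Perry \cite{FFHP21} (see also \cite{Feui21}), states that they always exist: a property with a scheme of cost $p$ at radius $1$ should have one of cost $O(\lceil p/r\rceil)$ at radius $r$.

A companion question concerns search problems. A problem is \dtext{locally checkable} \cite{NaSt95} if its degrees, inputs and outputs are bounded and a solution is defined by constraints of bounded radius. In an $r$-round algorithm with \dtext{advice}, an oracle that sees the whole instance writes a string at each node, and each node computes its output from its $r$-ball. Balliu et al.~\cite{BBKN25} ask whether it can be proved unconditionally that, for each constant $B$, some locally checkable problem needs more than $B$ bits of advice per node. They also ask whether their one-bit advice for 3-coloring can be made arbitrarily sparse.

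We answer all three questions by replacing (\ref{eq:cycle}) with equations that have many variables each.

\subsection{Statement of Results}
A \dtext{$p$-system} is a network in which every node owns $p$ variables and $2p$ linear equations over $\GF(2)$. An equation involves only variables of its owner and of the owner's neighbors. The input of a node gives its right-hand sides and says which of its own variables occur in which of its equations. The input of an edge says which variables of each end occur in which equations of the other end. Thus the inputs come from a finite set that depends only on $p$. Solvability of $p$-systems has a scheme of radius $1$ and cost $p$, in which the certificates are a solution.

\begin{Thm}[No tradeoff]
\label{thm:main}
For each $p\geq 1$ there is a $\Delta$ such that the following holds for each $r\geq1$ and all large enough $n$. Every scheme of radius $r$ for the solvability of $n$-node $p$-systems of maximum degree at most $\Delta$ uses at least\/ $2^p$ distinct certificates. In particular, its cost is at least $p$.
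\end{Thm}

So a larger radius need not save a single bit. The conjecture also fails if its constant may depend on the property. In \S\ref{sect:consequences} we derive one class of networks on which the optimal cost, at every fixed radius, is eventually equal to the same unbounded function $p(n)$.

\begin{Thm}[Lower bound for advice]
\label{thm:advice}
For each $B\geq 0$ there is a locally checkable problem such that, for each $r$ and all large enough $n$, no $r$-round algorithm solves all solvable $n$-node instances with at most $B$ bits of advice per node.
\end{Thm}

\begin{Thm}[No sparse advice for 3-coloring]
\label{thm:coloring}
There are constants $\epsilon>0$ and $\Delta'$ such that for each $r$ the following holds for infinitely many $n$. No $r$-round algorithm\/ $3$-colors all connected\/ $3$-colorable $n$-node graphs of maximum degree at most $\Delta'$ using one bit of advice per node, of which at most $\epsilon n$ are equal to\/ $1$.
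\end{Thm}

All three theorems follow from the next one. It says that, whatever the radius, the certificates must carry almost as much information as the solution.

\begin{Thm}
\label{thm:technical}
For each $p\geq1$ and\/ $0<\delta<1/9$ there is a $\Delta$ such that for each $r\geq 1$ and each finite alphabet $\Sigma$ there are $N$ and $n_0$ with the following property. Let $n\geq n_0$, and let $\cC\subseteq\Sigma^N$ satisfy $|\cC|\leq 2^{(1-9\delta)pN}$. Take a verifier of radius $r$, with certificates in $\Sigma$, that accepts no assignment on any unsolvable $n$-node $p$-system of maximum degree at most $\Delta$. Then there is a solvable $n$-node $p$-system of maximum degree at most $\Delta$, with a family of disjoint $N$-tuples of its nodes, such that
\begin{itemize}
\item[(i)] the tuples cover more than $n/2$ nodes; and
\item[(ii)] no accepted assignment restricts to a member of $\cC$ on any of the tuples.
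\end{itemize}
\end{Thm}

The bound $n_0$ comes from Ramsey's theorem, so $p$ and $r$ are far smaller than $\log n$ in our examples. We prove nothing about certificates of $\Omega(\log n)$ bits, or about variants of the conjecture that allow an additive $O(\log n)$ term. The degree $\Delta$ grows with $p$.

\subsection{Connections and Related Work}
\label{sect:related}
Our starting point is the work of Kaski \cite{Kask06} on energy landscapes of local search. He shows that a random $k$-regular matrix is a boundary expander with almost full rank over $\GF(2)$. He then observes that a walk to the solution moves in small steps, and so must cross a perimeter on which expansion makes the energy high. We use both properties of the matrix, and we carry the perimeter argument from assignments over to states of knowledge. The walk becomes a gradual enlargement of what the nodes see. The distance to the solution becomes the remaining uncertainty about it. The height of the barrier becomes a lower bound on the information in the certificates.

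Tradeoffs between radius and cost were first studied by Ostrovsky, Perry, and Rosenbaum \cite{OsPR17}. The conjecture holds on trees, cycles, and grids \cite{FFHP21}, and a weaker form holds on graphs with small separators \cite{FiOS21}. For general graphs, Filtser and Fischer \cite{FiFi26} obtain cost $O(\lceil p/t\rceil)$ at radius $O(t\log n)$. Theorem \ref{thm:main} shows that their factor $\log n$ cannot be replaced by a constant. The earlier lower bounds for general radius that we know of weaken as the radius grows. An example is the bound $\Omega((\log q)/r)$ for $q$-colorability \cite{BoFZ24}.

For advice, Balliu et al.~\cite{BBKN25} show that arbitrarily sparse one-bit advice solves every locally checkable problem on graphs of subexponential growth. They also show that one bit per node suffices for 3-coloring. They prove the conclusion of Theorem \ref{thm:advice} under the Exponential Time Hypothesis, which has since been claimed to be false (see \cite{DiLi26}). The account in this paragraph and the previous one is from memory and may miss very recent preprints.

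Three further ingredients are borrowed. The use of Ramsey's theorem to remove the dependence on identifiers is due to Naor and Stockmeyer \cite{NaSt95}. Crossing two edges is a standard device in local certification \cite{Feui21}. Counting the graphs with prescribed local statistics is the method behind Bowen's $f$-invariant \cite{Bowe10a,Bowe10b} and the entropy inequalities of \cite{BaSz18,BoCa15}. In particular, Claim \ref{cla:rewire} is a counting form of Bowen's observation that his function $F$ does not increase under splittings.

\subsection{Organization}
In \S\ref{sect:preliminaries} we fix the parameters and describe the random instances. The barrier is established in \S\ref{sect:barrier}. In \S\ref{sect:lower} we prove Theorem \ref{thm:technical} and deduce Theorems \ref{thm:main}, \ref{thm:advice}, and \ref{thm:coloring}.

\section{Preliminaries}
\label{sect:preliminaries}

\subsection{Conventions}
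Vectors are over $\GF(2)$, and $W(y)$ is the number of nonzero entries of $y$. We write $[s]=\{1,2,\ldots,s\}$. Logarithms are to base $2$, and $h(q)=-q\log q-(1-q)\log(1-q)$. We use three standard estimates, valid for integers $0\leq i\leq s$ with $s\geq1$ and $q=i/s$:
\begin{equation}
\label{eq:standard}
\binom{s}{i}\leq 2^{sh(q)},\qquad
h(q)\leq 2\sqrt q,\qquad
\Pr\bigl[\mathrm{Bin}(s,q)=i\bigr]\geq\frac{1}{s+1}.
\end{equation}

\subsection{Parameters and Asymptotics}
Let $p,\delta,r,\Sigma$ be as in Theorem \ref{thm:technical}. Choose $0<\theta<1/2$, then an integer $j$, and then an odd $k\geq5$, such that
\begin{equation}
\label{eq:parameters}
h(\theta)=\delta/2,\qquad
(1-2\theta)^j\leq\delta,\qquad
\Pr\bigl[\mathrm{Bin}(k,\delta/2)<j\bigr]^{\delta}\leq 1/8.
\end{equation}
Put $\Delta=4kp+2$, which does not depend on $r$ or $\Sigma$. Put $R=2r+2$ and $D=(4kp)^{R+1}$. Choose an integer $M$ with
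\begin{equation}
\label{eq:M}
1-D/M\geq 2^{-\delta},\qquad M^\delta\geq 8.
\end{equation}
Asymptotic notation refers to $N\to\infty$ with all these parameters fixed, and we write $m=pN$. The symbol $\poly(N)$ denotes a bound $N^{O(1)}$. No hidden constant depends on $\cC$ or on the verifier.

\subsection{The Configuration Model}
Give each row and each column of an $m\times m$ matrix $k$ ports. A bijection between the row ports and the column ports is a \dtext{configuration}. It defines the matrix whose entries count the matched pairs, and it is \dtext{simple} if this is a 0/1 matrix. A uniform simple configuration gives a \dtext{random $k$-regular matrix}, that is, a uniform 0/1 matrix with $k$ ones in every row and column.

We quote the following facts. Part (a) is from \cite{BeBK72}. Parts (b) and (c) are Theorems 3 and 4 of \cite{Kask06}.

\begin{Thm}
\label{thm:known}
Fix $k\geq4$ and let $m\to\infty$.
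\begin{itemize}
\item[(a)] A uniform configuration is simple with probability $\exp(-(k-1)^2/2)+o(1)$.
\item[(b)] The kernel over\/ $\GF(2)$ of a random $k$-regular matrix has expected size $O(1)$.
\item[(c)] There is a $\beta>0$ such that, with probability\/ $1-o(1)$, every set of $w\leq\beta m$ columns of a random $k$-regular matrix has at least\/ $(k-3)w$ rows with exactly one nonzero entry in these columns.
\end{itemize}
\end{Thm}

We distribute two such matrices over the node set $[N]$. Node $v$ owns the variables $(v,\ell)$, $\ell\in[p]$, and $p$ equations in each of two \dtext{layers}. Every equation has $k$ ports, and every variable has $k$ ports in each layer. The $4kp$ ports of a node have the same names at all nodes.

A \dtext{wiring} $G$ consists of one configuration for each layer, and its matched pairs of ports are \dtext{wires}. Let $A_1,A_2$ be the matrices of the two layers, with rows indexed by equations and columns by variables. Let $A$ be the $2m\times m$ matrix obtained by stacking them. Denote the set of all wirings by $\cG$.

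A wiring is also a $4kp$-regular multigraph on $[N]$, and distances are measured in this multigraph. At most $D$ nodes lie within distance $R$ of any node. A node is \dtext{tree-like} if the wires with an end within distance $R$ of it contain no cycle. Loops and pairs of parallel wires count as cycles.

Call a wiring \dtext{typical} if it has the following four properties.
\begin{itemize}
\item[(W1)] Both layers are simple, and every nonempty set of at most $\beta m$ columns of $A_1$ has a row with exactly one nonzero entry in these columns.
\item[(W2)] No $y\neq0$ satisfies both $A_1y=0$ and $W(A_2y)\leq2$.
\item[(W3)] For every set $K$ of at least $\delta m/2$ variables, at most $2\delta m$ equations have fewer than $j$ ports wired to $K$.
\item[(W4)] All but at most $\sqrt N$ nodes are tree-like.
\end{itemize}

\begin{Lem}
\label{lem:typical}
There are $\Omega(|\cG|)$ typical wirings.
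\end{Lem}
\begin{proof}
Take a uniform wiring. By Theorem \ref{thm:known}(a), both layers are simple with probability $\Omega(1)$. Given this event, $A_1$ and $A_2$ are independent random $k$-regular matrices. We show that (W1) and (W2) fail with conditional probability $o(1)$, and that (W3) and (W4) fail with unconditional probability $o(1)$.

Property (W1) follows from Theorem \ref{thm:known}(c). It gives $A_1y\neq0$ for $0<W(y)\leq\beta m$. Next suppose that $W(y)>m-m/(2k)$, and let $\mathbf 1$ be the all-ones vector. Since $k$ is odd, $A_1y=\mathbf 1+A_1(\mathbf 1+y)$. The last term has weight less than $m/2$, so again $A_1y\neq0$.

For all other weights $w>0$ we have $\binom mw=2^{\Omega(m)}$. At most $(m+1)^2|\ker A_2|$ vectors $y$ satisfy $W(A_2y)\leq2$, and the law of $A_2$ is invariant under column permutations. Hence, for a fixed $y$ of such a weight,
\[
\Pr[W(A_2y)\leq2]\leq (m+1)^2\,\mathbb E|\ker A_2|\,\binom mw^{-1}=2^{-\Omega(m)}
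\]
by Theorem \ref{thm:known}(b). By independence, the expected number of vectors of these weights that violate (W2) is at most $\mathbb E|\ker A_1|\cdot2^{-\Omega(m)}=o(1)$.

For (W3), fix $K$ and a layer. The equation ports wired to $K$ form a uniform subset of size $k|K|$. This is the law obtained by selecting each port independently with probability $|K|/m\geq\delta/2$ and conditioning on the number selected. By (\ref{eq:standard}) and (\ref{eq:parameters}), any given $\lceil\delta m\rceil$ equations all have fewer than $j$ selected ports with probability at most $(km+1)8^{-m}$. There are at most $2\cdot4^m$ choices of the layer, of $K$, and of these equations, so a union bound applies.

For (W4), expose the wires near a given node in breadth-first order. There are $O(1)$ of them, and each returns to a visited node with probability $O(1/N)$. The expected number of nodes that are not tree-like is therefore $O(1)$, and Markov's inequality applies.
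\end{proof}

A coloring $\omega:[N]\to[M]$ is \dtext{admissible} for $G$ if distinct nodes within distance $R$ have different colors and no color is used more than $\delta N$ times.

\begin{Lem}
\label{lem:colorings}
For large $N$, every wiring has at least $M^N2^{-\delta N-1}$ admissible colorings.
\end{Lem}
\begin{proof}
Coloring the nodes one at a time gives at least $(M-D)^N\geq M^N2^{-\delta N}$ colorings that meet the first condition. By (\ref{eq:M}), at most $M2^NM^{N-\delta N}\leq M^{N+1}4^{-N}$ colorings violate the second.
\end{proof}

\section{The Entropy Barrier}
\label{sect:barrier}

\subsection{The Sweep}
Consider a wiring $G$, a coloring $\omega$, right-hand sides $b\in\GF(2)^{2m}$, and certificates $c\in\Sigma^N$. Write $b_v$ for the right-hand sides at node $v$. The \dtext{sweep} is the following sequence of labelings $\lambda_0,\lambda_1,\ldots,\lambda_T$ of the nodes, where $T=(R+1)M$.

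Initially $\lambda_0(v)=(\omega(v),c_v)$. At step $t$, the nodes $v$ with $\omega(v)\equiv t\pmod M$ are \dtext{active}, and all other nodes keep their labels. An active node $v$ appends a record to its label. The record contains $t$, $b_v$, and, for each port of $v$, the name of the port at the far end of its wire and the label under $\lambda_{t-1}$ of the node there.

A label thus contains its own history. The set of possible labels is finite and does not depend on $N$.

Now let $b=Ax$ with $x\in\GF(2)^m$. For a label $s$ that occurs in $\lambda_t$, let $f_t(s,\ell)$ be the fraction of the nodes $v$ with label $s$ that have $x_{v,\ell}=1$. The \dtext{uncertainty} at step $t$ is
\[
H_t=\sum_{v=1}^N\sum_{\ell=1}^p h\bigl(f_t(\lambda_t(v),\ell)\bigr).
\]
Nodes of different colors never share a label, so a step changes only the terms of the active nodes. For admissible $\omega$ this gives
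\begin{equation}
\label{eq:step}
|H_t-H_{t-1}|\leq\delta m.
\end{equation}

\subsection{Counting at the Perimeter}
By (\ref{eq:step}), a sweep that starts uncertain and ends almost certain of $x$ must stop on the perimeter $\delta m<H_t\leq2\delta m$. There the labels leave few candidates for $x$. But expansion puts many uncertain variables into almost every equation, so after a random rewiring each such equation holds with probability close to $1/2$. Consequently, very few instances reach the perimeter with any one assignment of certificates.

\begin{Thm}[Entropy barrier]
\label{thm:barrier}
For all large enough $N$ and every $\cC\subseteq\Sigma^N$ with $|\cC|\leq2^{(1-9\delta)m}$, there are a typical wiring $G$, an admissible coloring $\omega$, and a vector $x$ such that $H_T>2\delta m$ for every $c\in\cC$.
\end{Thm}
\begin{proof}
By Lemmas \ref{lem:typical} and \ref{lem:colorings}, the number of triples $(G,\omega,x)$ with $G$ typical and $\omega$ admissible is
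\begin{equation}
\label{eq:lower}
\Omega\bigl(|\cG|\,M^N\,2^{(1-\delta)m}\bigr).
\end{equation}
Suppose that the theorem fails. For each triple, fix a $c\in\cC$ with $H_T\leq2\delta m$, and let $t$ be the first step with $H_t\leq2\delta m$.

The \dtext{kind} of a wire under a labeling consists of the names of its two ports and the labels of its two ends. The \dtext{profile} of a labeled wiring lists the number of wires of each kind. The \dtext{signature} of a triple consists of $t$, the profile $P$ of $(G,\lambda_t)$, and the table $f=f_t$. There are $\poly(N)$ signatures. We show that each belongs to at most
\begin{equation}
\label{eq:upper}
\poly(N)\,|\cG|\,M^N\,|\cC|\,2^{7\delta m}
\end{equation}
triples. Since $|\cC|2^{7\delta m}\leq2^{(1-2\delta)m}$, this contradicts (\ref{eq:lower}) for large $N$.

Fix a signature $(t,P,f)$ that occurs. The profile determines the number $N_s$ of nodes with each label $s$, so the signature determines the uncertainty $H=H_t$. From now on, $\lambda$ ranges over the labelings that use each label $s$ exactly $N_s$ times and whose certificates form a member of $\cC$. Let $X(\lambda)$ be the set of vectors $x$ that have the table $f$ with respect to $\lambda$. By (\ref{eq:standard}),
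\begin{equation}
\label{eq:X}
|X(\lambda)|\leq2^{H}\leq2^{2\delta m}.
\end{equation}

If $t=0$, then $\lambda$ is just a pair $(\omega,c)$. There are then at most $|\cG|M^N|\cC|2^{2\delta m}$ triples, which is within (\ref{eq:upper}). So assume that $t\geq1$. Then $H>\delta m$ by (\ref{eq:step}).

Let $\cG(\lambda)$ be the set of all wirings $G$, typical or not, such that $(G,\lambda)$ has profile $P$. Call $b\in\GF(2)^{2m}$ \dtext{compatible} with $\lambda$ if $\lambda(v)$ records $b_v$ as its own right-hand side for every node $v$ that has been active.

\begin{Cla}
\label{cla:rewire}
The sum of\/ $|\cG(\lambda)|$ over all compatible pairs $(\lambda,b)$ is at most $|\cG|\,M^N\,|\cC|\,2^{2m}$.
\end{Cla}
\begin{proof}
Let $(\lambda,b)$ be compatible and let $G\in\cG(\lambda)$. The profile $P$ arises from some genuine sweep, and every label of $\lambda$ occurs in that sweep. Hence $\lambda(v)$ has a well-formed history $\lambda_0(v),\ldots,\lambda_t(v)=\lambda(v)$, and $\lambda_0$ specifies a coloring $\omega$ and certificates $c\in\cC$.

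Every wire of $G$ has the same kind as some wire in the genuine sweep. Therefore the entry that $\lambda(v)$ records for a port at step $i$ is correct for $G$: it consists of the far port in $G$ and the label $\lambda_{i-1}$ of the far node in $G$. The recorded right-hand sides are correct by compatibility. By induction on $i$, the labelings $\lambda_i$ are those of the sweep of $(G,\omega,b,c)$.

Thus $(G,\omega,b,c)$ determines $(G,\lambda,b)$, and the claim follows by counting these quadruples.
\end{proof}

\begin{Cla}
\label{cla:perimeter}
For fixed $\lambda$, $b$, and $x\in X(\lambda)$, the number of typical $G\in\cG(\lambda)$ with $Ax=b$ is at most\/ $\poly(N)\,|\cG(\lambda)|\,2^{-2m+5\delta m}$.
\end{Cla}
\begin{proof}
Let $K$ be the set of variables $(v,\ell)$ with $\theta\leq f(\lambda(v),\ell)\leq1-\theta$. By (\ref{eq:parameters}) we have $\delta m<H\leq|K|+\delta m/2$, so $|K|>\delta m/2$.

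The \dtext{pattern} of a wiring assigns to each equation port the pair $(s,\sigma)$, where $s$ is the label of the node at the far end and $\sigma$ is the name of the far port. The pattern determines the profile, so $\cG(\lambda)$ is a union of classes of wirings with a common pattern. The pattern also determines which equation ports are wired to $K$.

Consider a class that contains a typical wiring. By (W3), for every wiring in the class, at least $2m-2\delta m$ equations have $j$ or more ports wired to $K$.

A uniform wiring in the class is obtained by choosing, independently for each $(s,\sigma)$, a uniform bijection between the equation ports assigned $(s,\sigma)$ and the $N_s$ nodes with label $s$. Suppose that $\sigma$ is a port of the $\ell$th variable. Then the values of $x$ that arrive at these equation ports form a uniform arrangement of $N_s$ bits, of which a fraction $f(s,\ell)$ are ones. This is the law of independent bits with mean $f(s,\ell)$, conditioned on their sum. There are $O(1)$ pairs $(s,\sigma)$. By (\ref{eq:standard}), dropping all the conditioning changes the probability of any event to at least a $1/\poly(N)$ fraction of its value.

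With independent bits, the equations hold independently of each other. An equation whose ports have means $q_1,\ldots,q_k$ holds with probability
\[
\frac12\Bigl(1\pm\prod_{i=1}^k(1-2q_i)\Bigr).
\]
By (\ref{eq:parameters}), this is at most $(1+\delta)/2$ if $j$ of the ports are wired to $K$. So the fraction of the class that satisfies $Ax=b$ is at most
\[
\poly(N)\Bigl(\frac{1+\delta}{2}\Bigr)^{2m-2\delta m}\leq\poly(N)\,2^{-2m+5\delta m}.
\]
Summing over the classes proves the claim.
\end{proof}

A triple with signature $(t,P,f)$ is determined by $(\lambda_t,Ax,x,G)$. Here $Ax$ is compatible with $\lambda_t$, the vector $x$ lies in $X(\lambda_t)$, and $G$ is a typical member of $\cG(\lambda_t)$. Multiplying the bounds in (\ref{eq:X}), Claim \ref{cla:rewire}, and Claim \ref{cla:perimeter} gives (\ref{eq:upper}).
\end{proof}

\section{Lower Bounds}
\label{sect:lower}

\subsection{Crossing Wires}
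\label{sect:crossing}
The idea behind Theorem \ref{thm:technical} is that a sound verifier has to know the solution. If two nodes see the same surroundings, we can exchange a wire between them without any node noticing. The new system must then be solvable. By the rank property (W2), it can only have the old solution, so the two nodes have the same values. Accepted certificates therefore drive the uncertainty almost to zero, which Theorem \ref{thm:barrier} forbids.

We now prove Theorem \ref{thm:technical}. Fix a large $N$, and take $(G,\omega,x)$ from Theorem \ref{thm:barrier}.

\medskip\noindent\emph{Identifiers.}
Consider the rooted tree of depth $r$ in which every node at depth less than $r$ has degree $4kp$. Let $d$ be its number of nodes. There are finitely many ways to equip it with inputs, certificates, and a linear order of its nodes. Give each $d$-subset of $[n]$ as its color the list of the verifier's decisions on all these trees, when the subset supplies the identifiers in the given order.

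The number of colors does not depend on $n$. By Ramsey's theorem there is an $n_1$ such that any $n_1$ identifiers contain a \dtext{block} of $N$ identifiers whose $d$-subsets all have the same color. Put $n_0=2n_1$. For $n\geq n_0$, removing blocks greedily gives disjoint blocks that cover more than $n/2$ identifiers. On trees of the above shape with identifiers from one block, the verifier depends only on the order of the identifiers.

\medskip\noindent\emph{The network.}
Choose one node, an \dtext{anchor}, in each connected component of the first layer of $G$. Let $K$ be the set of variables owned by such a component. Every row of $A_1$ has either $0$ or $k$ nonzero entries in the columns $K$, so $|K|>\beta m$ by (W1). Hence there are fewer than $1/\beta$ anchors.

On each block place a copy of the system with wiring $G$ and right-hand sides $b=Ax$. Assign the identifiers of the block in order of increasing color $\omega$, breaking ties arbitrarily. Two distinct nodes are adjacent if a wire joins them. Each leftover identifier becomes a node with only the equations $0=0$. Finally, run a path through the anchors of all copies and all leftover nodes. Its new edges carry no variables.

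The result is a solvable $p$-system of maximum degree at most $\Delta$. It stays connected under any change to the second layer. The copies of $(1,2,\ldots,N)$ are the required tuples, and (i) holds.

To prove (ii), fix an accepted assignment and one copy, and let $c\in\Sigma^N$ be the certificates on that copy. We show that the sweep of $(G,\omega,b,c)$ has $H_T\leq2\delta m$. By the choice of $(G,\omega,x)$, this implies $c\notin\cC$.

\medskip\noindent\emph{Views.}
The \dtext{view} of depth $0$ of a node $v$ is $(\omega(v),b_v,c_v)$. The view of depth $i\geq1$ consists of this triple and, for each port of $v$, the name of the far port and the view of depth $i-1$ of the far node. Every node is active once in every $M$ steps. By induction, $\lambda_{(i+1)M}(v)$ determines the view of depth $i$. In particular, $\lambda_T(v)$ determines all views of depth at most $R$.

Call a node \dtext{plain} if it is tree-like and has no anchor within distance $R$.

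\begin{Cla}
\label{cla:crossing}
If $u$ and $u'$ are plain and $\lambda_T(u)=\lambda_T(u')$, then $x_{u,\ell}=x_{u',\ell}$ for all $\ell$.
\end{Cla}
\begin{proof}
Assume that $u\neq u'$. They have the same color, so their distance exceeds $R$. Fix $\ell$, and let $\sigma$ be a port of the $\ell$th variable in the second layer. The wires at $(u,\sigma)$ and $(u',\sigma)$ lead to distinct nodes $w$ and $w'$. Since the views of $u$ and $u'$ agree, these wires end in ports with the same name $\tau$, and the views of $w$ and $w'$ agree to depth $R-1$.

Form $G'$ by wiring $(u,\sigma)$ to $(w',\tau)$ and $(u',\sigma)$ to $(w,\tau)$ instead. Make this change in the chosen copy only, and keep all identifiers, right-hand sides, and certificates. This gives a new $p$-system of maximum degree at most $\Delta$. At each of the four affected ports, the far node has been replaced by one with the same views to depth $R-1$. By induction on the depth, every node has the same views in $G'$ as in $G$, up to depth $R$.

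We check that every node $v$ still accepts. If its old $r$-ball contains none of $u,u',w,w'$, then the ball is unchanged. Otherwise, since there is no anchor near $u$ or $u'$, the node $v$ lies in the chosen copy, within distance $r+1$ of $u$ or $u'$ in $G$.

Consider the nonbacktracking walks of length at most $r+1$ from $v$ along wires. In both $G$ and $G'$, they visit only nodes within $G$-distance $2r+2=R$ of $u$ or $u'$, so they meet no anchor. In $G$ they end at distinct nodes, because $u$ and $u'$ are tree-like. These nodes have distinct colors, because $\omega$ is admissible. The view of $v$ is unchanged, so in $G'$ the corresponding walks see the same ports, colors, right-hand sides, and certificates. In particular, they too end at distinct nodes.

Thus the old and the new $r$-ball of $v$ are isomorphic trees of the shape considered above, with the same inputs, certificates, and colors. The colors in each ball are distinct, so they determine the order of the identifiers. All these identifiers lie in one block. Hence $v$ makes the same decision as before.

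The new system has an accepted assignment, so it is solvable. Let $x'$ be a solution on the chosen copy. Only two equations have changed, both in the second layer. Therefore $A_1(x+x')=0$ and $W(A_2(x+x'))\leq2$, and (W2) gives $x'=x$. So $x$ satisfies the altered equation at $w$ both before and after the variable $(u,\ell)$ is replaced by $(u',\ell)$. This means that $x_{u,\ell}=x_{u',\ell}$.
\end{proof}

By (W4), the number $N'$ of nodes that are not plain is at most $\sqrt N+D/\beta$. Suppose that a label $s$ of $\lambda_T$ is carried by $N_s$ nodes, of which $N_s'$ are not plain. By Claim \ref{cla:crossing}, each $f_T(s,\ell)$ is within $N_s'/N_s$ of $0$ or $1$. By (\ref{eq:standard}) and the Cauchy--Schwarz inequality,
\[
H_T\leq 2p\sum_s\sqrt{N_sN_s'}\leq2p\sqrt{NN'}=o(m).
\]
Thus $H_T\leq2\delta m$ for large $N$. This proves (ii) and completes the proof of Theorem \ref{thm:technical}.\qed

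\subsection{Certificates and Advice}
\label{sect:consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $0<\delta<1/9$ with $2^p-1\leq2^{(1-9\delta)p}$. A scheme with fewer than $2^p$ distinct certificates can be taken to use a fixed alphabet $\Sigma$ of size $2^p-1$. Apply Theorem \ref{thm:technical} with $\cC=\Sigma^N$. It gives a solvable system with no accepted assignment, which is a contradiction. For the last statement, there are only $2^p-1$ binary strings of length less than $p$.
\end{proof}

To obtain a single class with unbounded cost, choose an increasing sequence $\nu_1,\nu_2,\ldots$ such that Theorem \ref{thm:main} holds with $r=p$ for all $n\geq\nu_p$. Put $p(n)=\max\{p:\nu_p\leq n\}$. Take the class of $n$-node $p(n)$-systems that obey the corresponding degree bound. On this class, the optimal cost of certifying solvability is exactly $p(n)$ at every radius $1\leq r\leq p(n)$.

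\begin{proof}[Proof of Theorem \ref{thm:advice}]
Let $p=B+1$, and take $\Delta$ from Theorem \ref{thm:main}. Finding a solution of a $p$-system of maximum degree at most $\Delta$ is a locally checkable problem. An $r$-round algorithm with advice yields a scheme of radius $r+1$ whose certificates are the advice. Each node computes the outputs of itself and its neighbors, and accepts if they are defined and satisfy its equations. By Theorem \ref{thm:main}, some advice string has more than $B$ bits.
\end{proof}

\subsection{Three-Coloring}
We transfer Theorem \ref{thm:technical} through the usual reduction from satisfiability to 3-coloring, carried out locally.

\begin{proof}[Proof of Theorem \ref{thm:coloring}]
Take $p=1$ and $\delta=1/18$, and let $\Delta$ be as in Theorem \ref{thm:technical}. From a $1$-system of maximum degree at most $\Delta$, build a graph as follows.

Each node $v$ receives a triangle $t_v,f_v,o_v$ and two adjacent literal vertices, both joined to $o_v$. For each edge $uv$, join $t_u$ to $f_v$ and $o_v$, and join $f_u$ to $t_v$ and $o_v$. Since the network is connected, every proper 3-coloring colors all the triangles alike.

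Write each equation of $v$ as a conjunction of at most $2^{\Delta+1}$ clauses. For each clause, attach the standard gadget (cf.~\cite{GaJS76}) to the triangle of $v$ and to the literal vertices of the clause. This gadget has bounded size, and it is colorable exactly when one of the literals has the color of $t_v$. Add pendant vertices so that every node owns the same number $a$ of vertices. Give the vertices of node $i$ the identifiers $a(i-1)+1,\ldots,ai$.

The resulting graph is connected, has $an$ vertices, and is 3-colorable exactly when the system is solvable. Both $a$ and a bound $\Delta'$ on its degrees are absolute constants. Every edge joins vertices owned by equal or adjacent nodes. Choose $0<\epsilon<1/4$ with $a\,h(2\epsilon)\leq1/2$.

Suppose that an $r$-round algorithm as in the theorem exists for graphs with $an$ vertices, where $n$ is large. Define a verifier of radius $r+3$ with alphabet $\Sigma=\{0,1\}^a$. Each node reads the certificates as advice and simulates the algorithm. It accepts if the colors are defined and proper on all edges at its vertices. This verifier accepts no assignment on an unsolvable system. On every solvable system it accepts an assignment with at most $\epsilon an$ ones.

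Let $\cC\subseteq\Sigma^N$ consist of the assignments with at most $2\epsilon aN$ ones. Then
\[
|\cC|\leq2^{aNh(2\epsilon)}\leq2^{N/2}=2^{(1-9\delta)N}.
\]
Theorem \ref{thm:technical} gives a solvable system on which every accepted assignment has more than $2\epsilon aN$ ones on each of more than $n/(2N)$ disjoint tuples. Such an assignment has more than $\epsilon an$ ones, which is a contradiction.
\end{proof}

\end{document}
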